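\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{Global weak solutions for a transport equation with nonlocal velocity in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\pa_t\theta+\nabla\Lambda^{\alpha-2}\theta\cdot\nabla\theta+\kappa\Lambda^\gamma\theta=0$ on $\T^d$, with supercritical dissipation or with none. For $0<\alpha<1$, every $d\geq1$ and every bounded lower semicontinuous datum, we prove that viscous approximations converge strongly, along a subsequence, to a global weak solution. The proof rests on a smoothing estimate, strictly above the energy space, which depends neither on the datum nor on the size of the dissipation.
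\end{abstract}

\section{Introduction}

The transport equation with nonlocal gradient velocity for a scalar $\theta$ reads
\begin{align}\label{eq}
\pa_t\theta+u\cdot\nabla\theta+\kappa\Lambda^\gamma\theta=0,\qquad u=\nabla\Lambda^{\alpha-2}\theta,\qquad \theta(\cdot,0)=\theta_0,
\end{align}
where $\Lambda=(-\Delta)^{1/2}$, $0<\alpha<2$ and $\kappa\geq0$. In dimension $d=1$ and for $\alpha=1$ it is the model of A. C\'ordoba, D. C\'ordoba and M. A. Fontelos \cite{CCF}, while $\alpha=2$ would give a Hamilton--Jacobi equation. The dissipation is supercritical when $\gamma<\alpha$. We work on $\T^d=\R^d/2\pi\mathbb Z^d$ and write $\av{\cdot}$ for the mean value.

Smooth solutions of \eqref{eq} can break down. In the whole space and for $\kappa=0$ this was shown in \cite{CCF} and, for $d\geq 2$, by P. Balodis and A. C\'ordoba \cite{BC}, H. Dong \cite{D}, and Q. Jiu and W. Zhang \cite{JZ}. For $\gamma<\alpha/2$ see D. Li and J. L. Rodrigo \cite{LR} and W. Zhang \cite{Z}. Our subject is the continuation of solutions past these singularities.

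Since $\dv u=-\Lambda^\alpha\theta$, smooth solutions satisfy the maximum principle and
\begin{align}\label{mass}
\av{\theta(t)}+\int_0^t\|\theta(s)\|_{\dot H^{\alpha/2}}^2\,ds=\av{\theta_0}.
\end{align}
This is exactly the regularity that gives a meaning to the equation. A bounded function $\theta\in L^2(0,T;H^{\alpha/2})$ is a \emph{weak solution} if, for all $\psi\in C_c^\infty(\T^d\times[0,T))$,
\begin{align}\label{weak}
\int_0^T\av{\theta\,\pa_t\psi-\kappa\theta\Lambda^\gamma\psi+\theta u\cdot\nabla\psi-\Lambda^{\alpha/2}\theta\,\Lambda^{\alpha/2}(\theta\psi)}dt+\av{\theta_0\psi(0)}=0.
\end{align}
However, \eqref{mass} does not allow one to pass to the limit in \eqref{weak}. For instance, $\theta_n=n^{-\alpha/2}\cos nx_1$ is bounded in $H^{\alpha/2}$ and tends to zero uniformly, but $u_n\cdot\nabla\theta_n=\sin^2nx_1$.

This lack of compactness has left open whether approximate solutions converge to a solution; see O. Lazar \cite{L} for $d=\alpha=1$. On the line, H. Bae, R. Granero-Belinch\'on and O. Lazar \cite{BGL} constructed weak solutions for nonnegative data when $\alpha\leq\gamma<1$, which excludes supercritical dissipation. For the inviscid model with $\alpha=1$ they obtained only an inequality in \eqref{weak}. L. Silvestre and V. Vicol \cite{SV} conjectured, for $d=1$, that vanishing viscosity limits belong to $C^{\alpha/2}$ for positive times.

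We solve the compactness problem in every dimension when the velocity is smoother than the scalar, that is, for $0<\alpha<1$. The approximate equation is
\begin{align}\label{visc}
\pa_t\theta+u\cdot\nabla\theta+\cL\theta=0,\qquad \cL=\nu\Lambda^\alpha+\kappa\Lambda^\gamma,\qquad \nu>0,
\end{align}
whose solutions with smooth data are global (lemma \ref{smooth}). If $\kappa=0$ we set $\gamma=\alpha$. We denote by $\omega_r(x,t)$ the essential oscillation of $\theta(\cdot,t)$ on the ball $B_r(x)$. We fix a radial function $0\leq\eta\in C_c^\infty(B_1)$ with integral one and put $\eta_r=r^{-d}\eta(\cdot/r)$.

We prove two theorems.

\begin{thm}\label{thmest}
Let $d\geq1$ and $0<\gamma\leq\alpha<1$. There are $\delta>0$ and $C$, depending only on $d$, $\alpha$ and $\gamma$, such that every smooth global solution of \eqref{visc}, with any $\nu>0$ and $\kappa\geq0$, satisfies
\begin{align}\label{main}
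\osc_{\T^d}\theta(\tau)+\int_\tau^\infty\|\theta\|^2_{\dot H^{\alpha/2+\delta}}\,dt+\sup_{0<r\leq1}\frac1{r^{\alpha+2\delta}}\int_\tau^\infty\av{\omega_r^2}dt\leq\frac C\tau\qquad\text{for all }\tau>0.
\end{align}
\end{thm}

\begin{thm}\label{thmex}
Let $d\geq1$, $0<\gamma\leq\alpha<1$ and $\kappa\geq0$. Let $\theta_0$ be bounded and lower semicontinuous, and let $\theta^\nu$ solve \eqref{visc} with datum $\eta_\nu*\theta_0$. Then every sequence $\nu\to0$ has a subsequence along which $\theta^\nu$ converges strongly in $L^2(0,T;H^{\alpha/2})$, for all $T<\infty$, to a global weak solution $\theta$ of \eqref{eq}. Moreover:
\begin{enumerate}
\item $\inf\theta_0\leq\theta\leq\sup\theta_0$, and \eqref{mass} and \eqref{main} hold for almost every time.
\item There is a function $g$ with $\int_\tau^\infty\av{g^2}dt\leq C/\tau$ for all $\tau>0$ such that $\omega_r\leq g\,r^{(\alpha+\delta)/2}$ for all $r\leq1$.
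\item If $\kappa=0$, then $0\leq\theta(x,t)-\essinf\theta_0\leq C/t$ almost everywhere.
\end{enumerate}
\end{thm}

By part 2, the H\"older exponent conjectured in \cite{SV} is attained, and exceeded, at almost every point. Theorem \ref{thmest} is proved in section \ref{secest} and theorem \ref{thmex} in section \ref{seclim}. Neither covers $1\leq\alpha<2$, and we do not claim that the limit is unique. In section \ref{secflex} we show, for $\kappa=0$ and all $0<\alpha<2$, that every smooth datum has infinitely many weak solutions if the maximum principle is not required, and that limits of weak solutions need not be solutions. Thus \eqref{main} cannot be derived from \eqref{weak} alone.

Let us describe the proof. By \eqref{mass}, energy at small scales pushes the local averages of $\theta$ down. The minimum of $\theta$ on a ball, on the other hand, only decreases when the flow brings in lower values. Hence the energy below scale $r$ is controlled by $\omega_r$. Conversely, small sublevel sets expand quickly and small superlevel sets shrink quickly, and this controls $\omega_r$ by an averaged oscillation. The resulting inequality improves itself after a Mellin transform in $r$.

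The effect of the nonlinearity on level sets was used to prove blow-up in \cite{SV,JZ}, and is related to the work of C. H. Chan and A. Vasseur \cite{ChV} on Hamilton--Jacobi equations. For those equations a gain of Sobolev regularity is due to P. Cardaliaguet, A. Porretta and D. Tonon \cite{CPT}. Self-improvement of differentiability for nonlocal elliptic equations was found by T. Kuusi, G. Mingione and Y. Sire \cite{KMS}. Differential inequalities for rearrangements go back to G. Talenti \cite{Ta}.

\section{The case $\kappa=0$, $0<\alpha<2$}\label{secflex}

The following argument is a simple Nash iteration. For incompressible active scalars such schemes were developed by P. Isett and V. Vicol \cite{IV}. The result is not used in the later sections.

\begin{prop}\label{flex}
Let $\kappa=0$, $0<\alpha<2$ and $\Theta\in C^\infty(\T^d\times[0,T])$. Put $U=\nabla\Lambda^{\alpha-2}\Theta$ and assume that $R=-\pa_t\Theta-U\cdot\nabla\Theta>0$. Then $\Theta$ is a uniform limit of continuous weak solutions with datum $\Theta(0)$.
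\end{prop}

\begin{proof}
Solve $\pa_tp+U\cdot\nabla p=0$ with $p(x,0)=x_1$. Then $p-x_1$ is periodic and $\nabla p$ does not vanish. Choose a smooth $\chi(t)\in[0,1]$ with $\chi(0)=0$ and $\int\chi^2\av{R}dt\geq\frac9{10}\int\av{R}dt$. For $\lambda\in\mathbb N$ set
$$w=\lambda^{-\alpha/2}a\cos\lambda p,\qquad a=\chi\,(R/2)^{1/2}|\nabla p|^{-\alpha/2}.$$
The usual expansion of a pseudodifferential operator on an oscillating function gives, uniformly,
$$u_w:=\nabla\Lambda^{\alpha-2}w=-\lambda^{\alpha/2-1}\left(a|\nabla p|^{\alpha-2}\nabla p\,\sin\lambda p+O(\lambda^{-1})\right).$$
Hence $u_w\cdot\nabla w=\frac12\chi^2R\sin^2\lambda p+o(1)$ as $\lambda\to\infty$, while $w$, $\pa_tw+U\cdot\nabla w$ and $u_w\cdot\nabla\Theta$ tend to zero uniformly. The residual of $\Theta+w$ is therefore $R'=R(1-\frac12\chi^2\sin^2\lambda p)+o(1)$. For large $\lambda$ it is positive, and
$$\int\av{R'}dt\leq\frac45\int\av{R}dt,\qquad \int\|w\|_{\dot H^{\alpha/2}}^2dt=\int\av{u_w\cdot\nabla w}dt\leq\int\av{R}dt.$$
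We iterate, with increments whose uniform norms have an arbitrarily small sum. The iterates converge uniformly and in $L^2(0,T;H^{\alpha/2})$, and the residuals tend to zero in $L^1$. So the limit satisfies \eqref{weak}.
\end{proof}

The proposition applies to $\Theta=\theta_0-At$ for every smooth $\theta_0$ and all large $A$. It also shows that $\Theta=-t$ is a uniform limit of weak solutions with zero datum.

\section{The case $\nu>0$, $0<\alpha<1$}\label{secest}

This section contains the proof of theorem \ref{thmest}. We regard all functions as periodic functions on $\R^d$. The constants $c,C>0$ depend only on $d$, $\alpha$ and $\gamma$.

Let $K(z)=c_{d,\alpha}|z|^{-d-\alpha}$ and $N(z)$ be the kernels of $\Lambda^\alpha$ and $\cL$, so that $\cL w(y)=\int(w(y)-w(z))N(y-z)dz$. With $\mathcal K(z)$ a constant multiple of $z|z|^{-d-\alpha}$ we have, for any constant $b$,
\begin{align}\label{vel}
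u(y)-u(x)=\int_{\R^d}\big(\mathcal K(y-z)-\mathcal K(x-z)\big)(\theta(z)-b)\,dz.
\end{align}
This kernel is integrable because $0<\alpha<1$. In particular $\|u\|_{C^{1-\alpha}}\leq C\|\theta\|_{L^\infty}$.

The first lemma is of a known type (see \cite{Z}). We give a proof, by the methods of \cite{KNV,CV,CTV}, because $\cL$ has two terms.

\begin{lemma}\label{smooth}
For smooth periodic data, \eqref{visc} has a global smooth solution.
\end{lemma}

\begin{proof}
The standard $H^s$ energy estimate, in which $\cL$ can be discarded, gives a local solution that continues while $\|\nabla\theta\|_{L^\infty}$ is bounded. If $w$ attains its maximum at $x$, then
\begin{align}\label{atmax}
\cL w(x)\geq c\nu R^{-\alpha}\big(w(x)-\eta_R*w(x)\big)\qquad\text{for all }R>0.
\end{align}
Let $0<\ep\leq\alpha/2$. Suppose that the $C^\ep$ seminorm $H$ of $\theta(t)$ is attained as $\theta(x+z)-\theta(x)=H|z|^\ep$, and put $w=\theta(\cdot+z)-\theta$. Since $|\eta_R*w|\leq CH|z|R^{\ep-1}$, we can take $R$ a large multiple of $|z|$ and get $\cL w(x)\geq c\nu H|z|^{\ep-\alpha}$. The gradients at $x$ and $x+z$ coincide and have modulus $\ep H|z|^{\ep-1}$. Thus
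$$\pa_tw(x)\leq H|z|^{\ep-\alpha}\big(C\ep\|\theta_0\|_{L^\infty}-c\nu\big).$$
For small $\ep$ this is negative, so $H$ stays below its initial value $H_0$.

Now let $w$ be a directional derivative with $w(x)=\|\nabla\theta(t)\|_{L^\infty}$. We have $|\eta_R*w|\leq CH_0R^{\ep-1}$, and we choose $R$ so that this bound equals $w(x)/2$. Then $|\nabla u|\leq C(w(x)R^{1-\alpha}+H_0R^{\ep-\alpha})\leq CH_0R^{\ep-\alpha}$. By \eqref{atmax}, $\pa_tw(x)\leq w(x)R^{-\alpha}(CH_0R^\ep-c\nu)$, which is negative when $w(x)$ is large.
\end{proof}

We first work at scale one. Until the end of lemma \ref{mainlemma} the period of $\theta$ is arbitrary, and no constant depends on it. We write $\bar w=\eta*w$ and define
\begin{align*}
J(x,t)&=\int_{\R^d}\frac{|\theta(z)-\bar\theta(x)|}{(1+|z-x|)^{d+\alpha}}dz,\qquad W=\omega_3+J,\qquad D=\pa_t+\bar u\cdot\nabla_x,\\
\cE(x,t)&=\frac12\int\eta(y-x)\int_{|z|<1}|\theta(y+z)-\theta(y)|^2K(z)\,dz\,dy.
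\end{align*}
Our aim is to bound $W$ and $\cE$ in terms of $J$.

The size of the dissipation is measured by the number $h>0$ such that $N=\frac h2K$ on the unit sphere. Let $N_2$ be the minimum of $N$ and its value on that sphere, let $N_1=N-N_2$, and split $\cL=\cL_1+\cL_2$ accordingly. Since $\gamma\leq\alpha$,
\begin{align}\label{kernels}
0\leq N_1\leq\tfrac h2K\,\mathbf 1_{B_1},\qquad N(z)\geq ch|z|^{-d-\gamma}\ \text{ for }|z|\leq1.
\end{align}
Also $\int N_2\leq Ch$ and $|\nabla N_2(z)|\leq Ch(1+|z|)^{-d-1}$. Put $f=\cL_2\theta$. These two bounds, \eqref{vel} with $b=\bar\theta(x)$, and $|\Lambda^\alpha\eta(z)|\leq C(1+|z|)^{-d-\alpha}$ give, for $|y-x|\leq2$,
\begin{align}\label{basic}
|f(y)-f(x)|\leq ChW(x),\qquad |u(y)-\bar u(x)|+|\dv\bar u(x)|\leq CW(x).
\end{align}

Next we compute the evolution of $\bar\theta$. With $v=\theta-\bar\theta(x)$, an integration by parts yields
$$(D+\cL)\bar\theta(x)=\int v\,\nabla\eta(y-x)\cdot(u(y)-\bar u(x))\,dy-\int\eta(y-x)\,v\,\Lambda^\alpha v\,dy.$$
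The first integral is $O(W^2)$, and so is the contribution to the second of the part of $K$ outside $B_1$. In the rest we use $2v(y)(v(y)-v(y+z))=(v(y)-v(y+z))^2+v(y)^2-v(y+z)^2$ and move the last difference onto $\eta$, which gives $\cE+O(W^2)$. Since $\cL_1\bar\theta(x)=\int v\,\cL_1\eta(y-x)dy=O(hW)$, we obtain
\begin{align}\label{mean}
(D+\cL)\bar\theta=-\cE+O(W^2),\qquad \cL\bar\theta=f+O(hW).
\end{align}

Fix a Lipschitz function $\zeta(t)$ with compact support in $(0,\infty)$, and set
$$\|w\|^2=\int\zeta^2\av{w^2}dt,\qquad Z^2=\int(\zeta')^2dt,\qquad X=\|W\|+Z<\infty.$$
Integrating by parts and using \eqref{basic}, we find for every periodic locally Lipschitz function $P$ that
\begin{align}\label{parts}
|P|\leq W\quad\Longrightarrow\quad\Big|\int\zeta^2\av{DP}dt\Big|\leq CX^2.
\end{align}

To treat low and high values together, we fix a sign $\sigma=\pm1$ and put $\phi=\sigma\theta$. Let $F(s)=(1+e^{s/h})^{-1}$. For $1\leq\rho\leq2$ and $a\in\R$ we define
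$$V(\rho,a)=|\{y\in B_\rho(x):\phi(y)<a\}|,\qquad M(\rho,a)=\int_{B_\rho(x)}F(\phi(y)-a)\,dy,$$
omitting the variables $(x,t)$. Then $V\leq2M$ and $\pa_aM>0$. For $0<s<|B_1|$ the equation $M(\rho,q)=s$ defines a smooth function $q(\rho,s)$, which is a smoothed increasing rearrangement of $\phi$ on $B_\rho(x)$.

Let $m_k=2^{-k}$ and define $\ell_k$ by $|B_{\ell_k/2}|=8m_k$. We only use $k\geq k_0$, where $k_0$ is so large that $8m_k\leq|B_1|$, $|B_2|e^{-k}\leq m_k/2$ and $\ell_k\leq1/2$. The value of $k_0$ will be fixed at the end of lemma \ref{mainlemma}, and until then no constant depends on it. If $|y-x|\leq\rho$, the set $B_\rho(x)\cap B_{\ell_k}(y)$ contains a ball of radius $\ell_k/2$. Hence
\begin{align}\label{geom}
V(\rho,b)\leq4m_k\quad\Longrightarrow\quad|\{z\in B_\rho(x)\cap B_{\ell_k}(y):\phi(z)\geq b\}|\geq4m_k.
\end{align}
By Chebyshev's inequality, there is $C_0$ such that $|\phi-\bar\phi(x)|\leq C_0J/m$ on $B_2(x)$ outside a set of measure at most $m$. Together with $F(kh)\leq e^{-k}$ and $F(0)=1/2$, this gives
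\begin{align}
\bar\phi-W-kh\leq q(\rho,s)&\leq\bar\phi+CJ\qquad\text{for }m_k/2\leq s\leq2m_k,\label{q1}\\
q(\rho,m_k)&\geq\bar\phi-C2^kJ-kh.\label{q2}
\end{align}

We begin with the consequence of the maximum principle. Let
$$\mu(x,t,\rho)=\min_{|y-x|\leq\rho}\phi(y,t),\qquad\Psi=\int_1^2\mu\,d\rho,\qquad b_k(\rho)=\max\{q(\rho,m_k),\,\bar\phi-C_02^kJ\},$$
and observe that $V(\rho,b_k)\leq2m_k$.

\begin{lemma}\label{lemmin}
Let $A_k=\big(\int_1^2b_k\,d\rho-\Psi-\ell_kW\big)_+$ and $\Gamma=\sup_{k\geq k_0}h2^{k\gamma/d}A_k$. For both signs $\sigma$,
$$\int\zeta^2\av{\cE+\Gamma}dt\leq CX^2.$$
\end{lemma}

\begin{proof}
The function $\mu$ is locally Lipschitz. Let $(x,t,\rho)$ be a point of differentiability and let $y$ be a minimizer. By \eqref{basic}, for small $\ep>0$,
$$\mu\big(x-\ep\bar u(x),\,t-\ep,\,\rho+C\ep W\big)\leq\phi\big(y-\ep u(y),\,t-\ep\big)=\mu(x,t,\rho)+\ep\cL\phi(y)+o(\ep).$$
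Therefore $D\mu+\cL\phi(y)\geq CW\pa_\rho\mu$. Since $\phi(y)=\mu(x,t,\rho)$, this can be written as
$$(D+\cL)\mu\geq CW\pa_\rho\mu+\int\big(\phi(y+z)-\mu(x+z,t,\rho)\big)N(z)\,dz.$$
Here $\cL$ acts in $x$, and the integrals converge absolutely because $\alpha<1$. The last integrand is nonnegative. For $|z|<\ell_k$ we have $\mu(x+z,t,\rho)\leq\mu(x,t,\rho-\ell_k)$. By \eqref{geom} and \eqref{kernels}, the integral is thus at least
$$ch2^{k\gamma/d}\big(b_k(\rho)-\mu(x,t,\rho-\ell_k)\big)_+.$$
We integrate in $\rho$, using $\int_1^2\pa_\rho\mu\,d\rho\geq-W$ and $\int_1^2\mu(x,t,\rho-\ell_k)d\rho\leq\Psi+\ell_kW$. Taking the supremum in $k$ and subtracting $\sigma$ times \eqref{mean}, we get
$$(D+\cL)(\Psi-\bar\phi)\geq c\Gamma+\sigma\cE-CW^2\qquad\text{almost everywhere.}$$
Now $|\Psi-\bar\phi|\leq W$ and $\av{\cL(\Psi-\bar\phi)}=0$, so \eqref{parts} applies. For $\sigma=1$ it bounds both $\cE$ and $\Gamma$. With $\cE$ bounded, it then bounds $\Gamma$ for $\sigma=-1$.
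\end{proof}

The next lemma uses the sign of $\dv u$. It says that consecutive values of the rearrangement are close.

\begin{lemma}\label{lemq}
Let $S_k=\int_1^2q(\rho,m_k)\,d\rho$. For $k>k_0$ there are functions $\Delta_k\geq0$ with $\|\Delta_k\|\leq C2^{-k\alpha/(2d)}X$ and
$$\bar\phi-S_k\leq\max\big\{CJ+6kh,\ \bar\phi-S_{k-1}+12h+\Delta_k\big\}.$$
\end{lemma}

\begin{proof}
Write $m=m_k$, $B=B_\rho(x)$, $G=F(\phi-a)$ and $F'=F'(\phi-a)$. Then
$$\pa_tG+\dv(uG)=-\sigma G\Lambda^\alpha\phi-F'\cL\phi,$$
and consequently
$$\sigma DM=-\int_BG\,\Lambda^\alpha\phi-\sigma\int_BF'\cL_1\phi-\int_BF'f-\sigma\int_{\pa B}G\,(u-\bar u(x))\cdot n.$$
We estimate the four terms by means of
$$Q=\frac12\iint_{B\times B}|G(y)-G(z)|\,|\phi(y)-\phi(z)|K(y-z)\,dy\,dz,\qquad I=\int_B\frac{G(y)\,dy}{(\rho-|y-x|)^\alpha}.$$
For $y\in B$ we have $\int_{B^c}|\phi(y)-\phi(z)|K(y-z)dz\leq CW(\rho-|y-x|)^{-\alpha}$. Since $F$ is decreasing, symmetrization on $B\times B$ shows that the first term is at least $Q-CWI$. The identity $hF'=-G(1-G)$ gives $h|F'|\leq G$ and $h|F'(y)-F'(z)|\leq|G(y)-G(z)|$. By \eqref{kernels}, the second term is then at most $\frac12Q+CWI$ in absolute value. For the last two terms we use \eqref{basic}, $-\int_BF'=\pa_aM$ and $\int_{\pa B}G=\pa_\rho M$. Altogether,
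\begin{align}\label{DM}
\sigma DM-f(x)\pa_aM\geq\tfrac12Q-CW\big(I+\pa_\rho M+h\pa_aM\big).
\end{align}

Consider the average of $q$ and the region given by
$$\Phi=\frac2{3m}\int_1^2\int_{m/2}^{2m}q(\rho,s)\,ds\,d\rho,\qquad\mathcal R=\{(\rho,a):1<\rho<2,\ m/2<M(\rho,a)<2m\}.$$
Since $Dq=-DM/\pa_aM$, the change of variables $s=M(\rho,a)$ gives
\begin{align}\label{DPhi}
\sigma D\Phi+f=-\frac2{3m}\iint_{\mathcal R}(\sigma DM-f\pa_aM)\,da\,d\rho.
\end{align}
By \eqref{q1}, on $\mathcal R$ the level $a$ ranges in an interval of length at most $C(W+kh)$. For fixed $a$, the function $M$ increases with $\rho$, so the section of $\mathcal R$ is an interval on which $M<2m$. The integral of $\pa_\rho M$ over this section is at most $2m$. That of $I$ is at most $Cm$, by Fubini's theorem and $\alpha<1$. Finally $\iint_{\mathcal R}\pa_aM=3m/2$. Hence the error terms of \eqref{DM} contribute at most $CW(W+kh)$ to \eqref{DPhi}.

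We turn to the lower bound for $Q$. Fix $\rho$ and put $a_0=q(\rho,m)$, $L=q(\rho,2m)-a_0$ and $b=a_0+L/4$. Suppose that $L\geq12h$. Where $\phi\geq b$ we have $F(\phi-a_0)\leq2e^{-3}F(\phi-b)$. Therefore
$$m=M(\rho,a_0)\leq V(\rho,b)+2e^{-3}M(\rho,b)\leq V(\rho,b)+4e^{-3}m,$$
and $V(\rho,b)\geq m/2$. On the other hand, $V(\rho,a_0+L)\leq4m$. Let $a\in[a_0+L/2,\,a_0+3L/4]$. If $\phi(y)<b$ and $\phi(z)\geq a_0+L$, then $G(y)-G(z)\geq F(-3h)-F(3h)\geq1/2$ and $\phi(z)-\phi(y)\geq 3L/4$. Keeping only these pairs, with $|y-z|<\ell_k$, we get from \eqref{geom} that
$$Q\geq cLm^2\ell_k^{-d-\alpha}\geq cLm^{1-\alpha/d}.$$
So for every $\rho$ the integral of $Q$ over the section of $\mathcal R$ is at least $cm^{1-\alpha/d}(L-12h)_+^2$. Jensen's inequality in $\rho$ now yields
\begin{align}\label{Phi}
\sigma D\Phi+f\leq-c2^{k\alpha/d}(S_{k-1}-S_k-12h)_+^2+CW(W+kh).
\end{align}

To remove the term $khW$ we truncate. Let
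$$P=(\bar\phi-\Phi-2kh)_+,\qquad\Delta_k=\mathbf 1_{\{P>0\}}(S_{k-1}-S_k-12h)_+.$$
By \eqref{q1} we have $P\leq W$, and $kh<W$ wherever $P>0$. From \eqref{mean} and \eqref{Phi} we obtain
$$\sigma DP=\mathbf 1_{\{P>0\}}(D\bar\theta-\sigma D\Phi)\geq c2^{k\alpha/d}\Delta_k^2-\cE-CW^2.$$
The bound for $\|\Delta_k\|$ follows from \eqref{parts} and lemma \ref{lemmin}.

Where $P>0$, the second alternative in the lemma holds by the definition of $\Delta_k$. Where $P=0$, the monotonicity of $q$ in $s$ and \eqref{q1} give
$$\bar\phi-2kh\leq\Phi\leq\tfrac13S_k+\tfrac23(\bar\phi+CJ),$$
which is the first alternative.
\end{proof}

We now combine the two lemmas, using lemma \ref{lemq} down to the level at which the dissipation takes over and lemma \ref{lemmin} below it. The parameter $h$ then disappears.

\begin{lemma}\label{mainlemma}
We have $\displaystyle\int\zeta^2\av{\omega_1^2+\cE}dt\leq C\big(\|J\|^2+Z^2\big)$.
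\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{k>k_0}\Delta_k$ and $\ep=2^{-k_0\gamma/(4d)}$, so that $\|\Sigma\|\leq C\ep X$. By \eqref{q2}, lemma \ref{lemq} and induction,
\begin{align}\label{ind}
\bar\phi-S_k\leq C2^{k_0}J+12kh+\Sigma\qquad\text{for all }k\geq k_0.
\end{align}
Fix $(x,t)$ and let $n$ be the first integer $n\geq k_0$ with $W\leq h2^{n\gamma/(2d)}$. By the definition of $A_n$,
$$\bar\phi-\Psi\leq\Big(\bar\phi-\int_1^2b_n\,d\rho\Big)+A_n+\ell_nW.$$
We have $\ell_n\leq C\ep$. By \eqref{q1}, $A_n\leq CW$, and so $A_n^2\leq Ch2^{n\gamma/(2d)}A_n\leq C\ep^2\Gamma$. If $n=k_0$, the bracket is at most $C_02^{k_0}J$. If $n>k_0$, it is at most $\bar\phi-S_n$, and we use \eqref{ind} together with
$$nh\leq n2^{-(n-1)\gamma/(2d)}W\leq C\ep W.$$
In both cases
$$0\leq\bar\phi-\mu(x,t,1)\leq\bar\phi-\Psi\leq C2^{k_0}J+\Sigma+C\ep\big(W+\Gamma^{1/2}\big).$$
The sum of $\bar\phi-\mu(x,t,1)$ over the two signs is $\omega_1$. By lemma \ref{lemmin}, $\|\omega_1\|\leq C2^{k_0}\|J\|+C\ep X$.

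Covering $B_3$ by unit balls, we bound $\omega_3$ by a finite sum of translates of $\omega_1$. Hence $\|\omega_3\|\leq C\|\omega_1\|$ and
$$X\leq C2^{k_0}\|J\|+Z+C\ep X.$$
We fix $k_0$ so that $C\ep\leq1/2$. Then $X\leq C(\|J\|+Z)$, and lemma \ref{lemmin} gives the bound for $\cE$.
\end{proof}

Let us express lemma \ref{mainlemma} in Fourier variables. On one hand,
$$\av{\cE}=\sum_\xi|\hat\theta(\xi)|^2\int_{|z|<1}(1-\cos\xi\cdot z)K(z)\,dz\geq c\sum_{|\xi|\geq1}|\xi|^\alpha|\hat\theta(\xi)|^2.$$
On the other hand, $J(x)\leq C\int|\theta(x+z)-\theta(x)|(1+|z|)^{-d-\alpha}dz$, and the Cauchy--Schwarz inequality gives
$$\av{J^2}\leq C\int\frac{\av{|\theta(\cdot+z)-\theta|^2}}{(1+|z|)^{d+3\alpha/2}}dz\leq C\sum_\xi\min\{1,|\xi|^{3\alpha/2}\}|\hat\theta(\xi)|^2.$$

We return to a solution on $\T^d$. For $r>0$, the function $\theta(rx,r^\alpha t)$ solves \eqref{visc} with $\kappa r^{\alpha-\gamma}$ in place of $\kappa$. We apply lemma \ref{mainlemma} to it, with the cutoff $\zeta(r^\alpha t)$. In terms of $E(\xi)=|\xi|^\alpha\int\zeta^2|\hat\theta(\xi)|^2dt$, for $\xi\in\mathbb Z^d\setminus\{0\}$, the result is
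\begin{align}\label{scales}
r^{-\alpha}\|\omega_r\|^2+\sum_{r|\xi|\geq1}E(\xi)\leq C\sum_\xi\min\big\{(r|\xi|)^{\alpha/2},(r|\xi|)^{-\alpha}\big\}E(\xi)+Cr^\alpha Z^2.
\end{align}
The Mellin transform of the weight on the left has a pole at the origin, while that of the weight on the right is bounded there. Indeed, multiplying by $r^{-s-1}$ with $0<s\leq\alpha/4$ and integrating over $0<r<1$, we find
$$\frac1s\sum_\xi\big(|\xi|^s-1\big)E(\xi)\leq C\sum_\xi|\xi|^sE(\xi)+CZ^2,$$
with $C$ independent of $s$. The sums are finite since $\theta$ is smooth. We fix $s=2\delta$ with $Cs\leq1/2$ and absorb the sum on the right. Then we go back to \eqref{scales}, where the minimum is at most $(r|\xi|)^{2\delta}$. For $0<r\leq\pi\sqrt d$ this gives
\begin{align}\label{gain}
\sum_\xi|\xi|^{2\delta}E(\xi)+r^{-\alpha-2\delta}\|\omega_r\|^2\leq C\Big(\sum_\xi E(\xi)+Z^2\Big).
\end{align}

It remains to choose $\zeta$. Let $\Omega(t)=\osc_{\T^d}\theta(t)$. Identity \eqref{mass} also holds for \eqref{visc}. By the maximum principle, $\Omega$ is nonincreasing and $\int_\tau^\infty\|\theta\|^2_{\dot H^{\alpha/2}}dt\leq\Omega(\tau)$. Let $\zeta$ be piecewise linear, supported in $[\tau,2T]$ and equal to one on $[2\tau,T]$. Letting $T\to\infty$ in \eqref{gain},
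\begin{align}\label{last}
\int_{2\tau}^\infty\Big(\|\theta\|^2_{\dot H^{\alpha/2+\delta}}+r^{-\alpha-2\delta}\av{\omega_r^2}\Big)dt\leq C\Big(\Omega(\tau)+\frac1\tau\Big).
\end{align}
For $r=\pi\sqrt d$ we have $\omega_r=\Omega$, so that $\tau\Omega(3\tau)^2\leq C(\Omega(\tau)+1/\tau)$. Thus the finite number $Y=\sup_{t\leq T}t\Omega(t)$ satisfies $Y^2\leq C(Y+1)$ for every $T$. It follows that $\Omega(t)\leq C/t$, and \eqref{last} becomes \eqref{main}. Theorem \ref{thmest} is proved.

\section{The limit $\nu\to0$ for $0<\alpha<1$}\label{seclim}

Here we prove theorem \ref{thmex}. Let $\nu\leq1$. The functions $\theta^\nu$ lie between $\essinf\theta_0$ and $\sup\theta_0$. Hence the velocities $u^\nu$ are uniformly bounded and, by \eqref{mass}, $\theta^\nu$ is bounded in $L^2(0,T;H^{\alpha/2})$. Writing the nonlinearity as in \eqref{weak}, we see that $\pa_t\theta^\nu$ is bounded in $L^1(0,T;H^{-n})$ for $n$ large. By theorem \ref{thmest}, $\theta^\nu$ is also bounded in $L^2(\tau,T;H^{\alpha/2+\delta})$ for every $\tau>0$. The Aubin--Lions--Simon lemma \cite[Corollary 4]{S} and a diagonal argument give a subsequence that converges, almost everywhere and in $L^2(\tau,T;H^{\alpha/2})$ for all $0<\tau<T$, to a function $\theta$.

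We must exclude a concentration of energy at $t=0$, and this is where lower semicontinuity is needed.

\begin{lemma}\label{layer}
We have $\displaystyle\lim_{\tau\to0}\limsup_{\nu\to0}\int_0^\tau\|\theta^\nu\|^2_{\dot H^{\alpha/2}}dt=0$.
\end{lemma}

\begin{proof}
Let $\ep>0$. Since $\theta_0$ is an increasing limit of continuous functions, there is a smooth $\psi\leq\theta_0$ with $\av{\theta_0-\psi}\leq\ep$. For some constant $C_\psi$ independent of $\nu$ we have $\theta^\nu(0)\geq\psi-C_\psi\nu$ and $|u^\nu\cdot\nabla\psi+\cL\psi|\leq C_\psi$. The maximum principle gives $\theta^\nu(t)\geq\psi-C_\psi(t+\nu)$. By \eqref{mass},
$$\int_0^\tau\|\theta^\nu\|^2_{\dot H^{\alpha/2}}dt=\av{\theta_0}-\av{\theta^\nu(\tau)}\leq\ep+C_\psi(\tau+\nu),$$
and the lemma follows.
\end{proof}

By lemma \ref{layer} and the uniform bound, $\theta^\nu\to\theta$ strongly in $L^2(0,T;H^{\alpha/2})$. All the time integrals in \eqref{weak} and \eqref{mass} are continuous in this topology, and $\nu\Lambda^\alpha\theta^\nu\to0$ as distributions. So $\theta$ is a weak solution and satisfies \eqref{mass}. The essential oscillation is lower semicontinuous under almost everywhere convergence, so \eqref{main} passes to the limit by Fatou's lemma. This proves part 1. For part 2 we take
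$$g=C\Big(\sum_{j\geq0}2^{j(\alpha+\delta)}\omega_{2^{-j}}^2\Big)^{1/2}$$
and sum \eqref{main} over $r=2^{-j}$.

Finally, let $\kappa=0$. Since $\dv u^\nu=-\Lambda^\alpha\theta^\nu$, the function $\varrho=e^{-\theta^\nu/\nu}$ solves $\pa_t\varrho+\dv(\varrho u^\nu)=0$. Its mean is constant, and therefore
$$\min\theta^\nu(t)\leq-\nu\log\av{e^{-\theta^\nu(0)/\nu}}\qquad\text{for all }t\geq0.$$
As $\theta^\nu(0)\to\theta_0$ in measure, the upper limit of the right-hand side is at most $\essinf\theta_0$. Together with $\osc\theta^\nu(t)\leq C/t$ this gives part 3, and theorem \ref{thmex} is proved.

\begin{rem}
Sections \ref{secest} and \ref{seclim} use the velocity only through its divergence and through size bounds for its kernel. Both theorems therefore hold for $u=(\mathrm{Id}+\mathsf A)\nabla\Lambda^{\alpha-2}\theta$, where $\mathsf A$ is a constant antisymmetric matrix, with constants that also depend on $\mathsf A$. For $d=2$ this adds any multiple of the generalized surface quasi-geostrophic velocity.

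For $\alpha\geq1$ the pointwise bound on $u-\bar u$ in \eqref{basic} is false, and with it the proof of lemma \ref{lemmin} breaks down. We have not proved compactness in that range.
\end{rem}

\end{document}
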